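# Tight Bounds for Shortest Paths in Hyperbolic Random Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyperbolic random graphs are a standard model for networks with power-law degrees and high clustering. Bläsius et al. proved that, with high probability, bidirectional search finds a shortest path between any two vertices of such a graph in time $\tilde O(n^{2-1/\alpha}+n^{1/(2\alpha)}+\delta_{\max})$. Here $2\alpha+1\in(2,3)$ is the power-law exponent and $\delta_{\max}$ is the maximum degree.

We improve this to $O(\sqrt n)$ for every $\alpha\in(1/2,1)$ by changing how the search ends, and we prove a matching lower bound for all algorithms working on unsorted adjacency lists. Our algorithm needs no preprocessing and no coordinates. We also determine the cost of the unmodified search. Its maximum over all pairs is $O(\delta_{\max}\log n)$ with high probability and $\Theta(n^{1/(2\alpha)})$ in expectation, and this expectation is optimal among algorithms that are correct on every graph. In particular, the term $n^{2-1/\alpha}$, which was believed to be tight, is not.

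## 1 Introduction

A bidirectional breadth-first search (BFS) finds a shortest path by growing one ball around the start and another around the destination until they meet. On networks with heterogeneous degrees it often reads only a small part of the input. Bläsius, Freiberger, Friedrich, Katzmann, Montenegro-Retana and Thieffry [4] explained this by proving that, on hyperbolic random graphs, it handles all pairs of vertices within time
$$\tilde O\big(n^{2-1/\alpha}+n^{1/(2\alpha)}+\delta_{\max}\big)$$
per pair, with high probability. The exponent is never below $2/3$, and it tends to $1$ at both ends of the range $\alpha\in(1/2,1)$. They argued heuristically that the bound is tight, and left a lower bound for the first term open.

This raises two questions. What does the bidirectional BFS really cost? And how fast can any algorithm be, given the same access to the graph? We answer both up to constant factors; see Table 1.

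| Algorithm | Upper bound | Lower bound |
|---|---|---|
| Bidirectional BFS, analysis of [4] | $\tilde O(n^{2-1/\alpha}+n^{1/(2\alpha)}+\delta_{\max})$ | |
| Bidirectional BFS, with high probability | $O(\delta_{\max}\log n)$ | the factor $\log n$ is needed |
| Correct on every graph, in expectation | $O(n^{1/(2\alpha)})$, by bidirectional BFS | $\Omega(n^{1/(2\alpha)})$ |
| Correct with high probability | $O(\sqrt n)$ | $\Omega(\sqrt n)$ |

*Table 1: Time for the worst pair of vertices, given unsorted adjacency lists. The last three rows are proved in this paper.*

The analysis in [4] confines a search to a sector of the hyperbolic disk and pays for the whole sector. We show that, until it reaches the central clique, every BFS ball costs about as much as its single vertex of largest degree. As a consequence, only the last step of the bidirectional search is expensive. We then show that this step can be replaced by reading a constant number of adjacency lists of length $O(\sqrt n)$.

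**Related Work.** The model is due to Krioukov et al. [13]. Its degrees were analyzed in [11], its diameter in [10], and its typical distances in [1]. We describe it through vertex weights, as do Bringmann, Keusch and Lengler [7] for geometric inhomogeneous random graphs (GIRGs). Two facts familiar from [1, 10] underlie our Lemma 3.3: weights grow rapidly towards the center, and an edge cannot pass a much heavier vertex without being attached to it.

Borassi and Natale [6] analyzed the greedily alternating search on random graphs without geometry. Bläsius and Wilhelm [5] gave deterministic conditions under which it is sublinear. Apart from [4], the closest work is that of Cerf et al. [8] on Chung–Lu graphs and GIRGs. In time $n^{1/2+o(1)}$ they obtain exact shortest paths for *random* pairs, and paths with *additive error one* for pairs chosen by an adversary who sees the weights. Their analysis uses that the largest degree dominates the cost of a search from a random vertex. We prove such a statement for all start vertices simultaneously, and our paths are exact for all pairs.

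Stopping both searches at vertices of high degree also appears in the approximation algorithms of Basu et al. [3] and Mao [14]. Query lower bounds for other random graphs are given in [2, 3]. That the largest degrees are an obstacle to exact search was noted in [4, 8]. Lemma 4.2 makes this precise for algorithms that never err, by altering unread edges as in [12]. Theorem 3.1 shows that on hyperbolic random graphs the obstacle disappears once a failure probability of $O(n^{-2})$ is allowed.

**Outline.** Section 2 introduces the model. Section 3 states the results and proves the upper bounds, and Section 4 proves the lower bounds. Two concentration arguments are deferred to Section 5. Section 6 discusses the scope of the results.

## 2 Preliminaries

Graphs are undirected and unweighted, and $d(s,t)$ is the graph distance. The *volume* of a vertex set $S$ is $\operatorname{vol}(S)=\sum_{v\in S}\deg(v)$. Logarithms are natural, and $\tilde O$ hides powers of $\log n$. As in [4], *with high probability* means with probability $1-O(1/n)$.

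We fix $\alpha\in(1/2,1)$ and $C\in\mathbb R$. Hidden constants and powers of $\log n$ depend only on these two parameters, and $n$ is sufficiently large. We set
$$R=2\log n+C,\qquad \nu=e^{R/2}=\Theta(n),\qquad \gamma=2\alpha-1,\qquad W=n^{1/(2\alpha)},$$
$$\varepsilon=\min\{\gamma,1-\alpha\}/10,\qquad \eta=n^{-\varepsilon}.$$
Note that $0<\gamma<1$ and $n=W^{1+\gamma}$.

### 2.1 The Hyperbolic Plane

Let $p,q$ be points of the hyperbolic disk of radius $R$, with radii $r,r'$ and angular distance $\Delta\in[0,\pi]$. Writing $\sigma=\sin^2(\Delta/2)$, the law of cosines gives
$$\cosh\operatorname{dist}(p,q)=\cosh(r-r')+2\sigma\sinh r\sinh r'=(1-\sigma)\cosh(r-r')+\sigma\cosh(r+r').\tag{1}$$
Distinct points are *adjacent* if $\operatorname{dist}(p,q)\le R$. We define the *weight* of $p$ and the *span* of $p$ and $q$ as
$$w_p=e^{(R-r)/2}\in[1,\nu],\qquad \|pq\|=\nu\sin(\Delta/2)\in[0,\nu].$$
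The span is a chord length on a Euclidean circle of diameter $\nu$, so it satisfies the triangle inequality.

**Lemma 2.1.** *Let $p\neq q$.*

1. *If $p$ and $q$ are adjacent, then $\|pq\|\le w_pw_q$.*
2. *They are adjacent if $w_pw_q\ge\nu$, and also if $\|pq\|\le w_pw_q/(1+\max\{w_p,w_q\}^2/\nu^2)$. In particular, $\|pq\|\le w_pw_q/2$ suffices.*

*Proof.* The condition $w_pw_q\ge\nu$ means $r+r'\le R$. In this case the points are adjacent by the triangle inequality, and the first claim is trivial. So let $r+r'>R$.

For adjacent points, (1) gives $\cosh R\ge1-\sigma+\sigma\cosh(r+r')$. Hence
$$\sqrt\sigma\le\frac{\sinh(R/2)}{\sinh((r+r')/2)}\le e^{(R-r-r')/2}=\frac{w_pw_q}{\nu}.$$
For the second claim, we have
$$\cosh R-\cosh(r-r')=\tfrac12e^R(1-e^{-R-r+r'})(1-e^{-R+r-r'})\ge\tfrac12e^R(1-e^{-r})(1-e^{-r'})$$
and $2\sinh r\sinh r'=\frac12e^{r+r'}(1-e^{-2r})(1-e^{-2r'})$. By (1), the points are therefore adjacent if $\sigma(1+e^{-r})(1+e^{-r'})\le e^{R-r-r'}$. Now substitute $e^{-r}=w_p^2/\nu^2$ and $e^{-r'}=w_q^2/\nu^2$. ∎

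### 2.2 Hyperbolic Random Graphs

A *hyperbolic random graph* has vertices $1,\dots,n$ at independent random positions, with adjacency as above. Each position has a uniform angle and an independent radius of density $\alpha\sinh(\alpha r)/(\cosh(\alpha R)-1)$ on $[0,R]$. We call this distribution $\mu$. For $1\le x\le\nu$,
$$\Pr[w_v\ge x]=x^{-2\alpha}\left(\frac{1-(x/\nu)^{2\alpha}}{1-\nu^{-2\alpha}}\right)^2\le x^{-2\alpha}.\tag{2}$$
The density of $w_v$ is $O(x^{-2\alpha-1})$, and it is $\Theta(x^{-2\alpha-1})$ on $[1,\nu/2]$. For a fixed point $p$ and $0\le\ell\le\nu$,
$$\Pr[\|pv\|\le\ell]=\tfrac2\pi\arcsin(\ell/\nu)\in\big[\tfrac{2}{\pi}\ell/\nu,\ \ell/\nu\big].\tag{3}$$

We write $w(S)$ for the total weight of the vertices in $S$, and $w_{\max}$ for the largest vertex weight. The vertices of weight at least $\sqrt\nu$ form a clique, the *core*. We use two kinds of regions, *boxes* and *cones*:
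$$Q(p,\ell,x)=\{q:\|pq\|\le\ell,\ w_q\ge x\},\qquad \mathcal C(p,a)=\{q:\|pq\|\le a\,w_q\}.$$
The following lemma is proved in Section 5.

**Lemma 2.2.** *There are a constant integer $K\ge1$ and a number $\kappa=\kappa(n)>0$ such that the following hold with probability $1-O(n^{-2})$.*

- **(T1)** *For all $p$, $\ell>0$ and $x\ge1$, let $m=\min\{\ell,\nu\}x^{-2\alpha}$. The box $Q(p,\ell,x)$ contains at most $K(m+\log n)$ vertices, and at least one if $m\ge K\log n$.*
- **(T2)** *Every vertex satisfies $\deg(v)\le K(w_v+\log n)$ and $w_v\le K(\deg(v)+\log n)$.*
- **(T3)** *Every vertex with $n^{1/4}\le w_v\le n^{3/4}$ satisfies $|\deg(v)-\kappa w_v|\le\eta\kappa w_v$.*
- **(T4)** *For all $p$ and $x\in[1,\nu]$, at most $K$ vertices $v$ satisfy both $\|pv\|\le x^{2\alpha}\log^2n$ and $|w_v/x-1|\le3\eta$.*

We call a graph with these properties *typical*. By (T1) with $\ell=\nu$, and by (T2), a typical graph satisfies
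$$w_{\max}\ge\big(\nu/(K\log n)\big)^{1/(2\alpha)}\ge n^{1/2+2\varepsilon}\qquad\text{and}\qquad\delta_{\max}=\Theta(w_{\max}).\tag{4}$$

**Lemma 2.3.** *In a typical graph, $\mathcal C(p,a)$ contains $O(a+\log^2n)$ vertices. Those of weight at most $x$ have total weight $O(ax^{1-\gamma}+x\log n)$.*

*Proof.* The vertices of the cone with weight in $[2^j,2^{j+1})$ lie in $Q(p,a2^{j+1},2^j)$. By (T1) there are $O(a2^{-\gamma j}+\log n)$ of them. Summing over $j$ gives both claims. ∎

### 2.3 Access to the Graph

An algorithm knows $n$, $\alpha$ and $C$. It receives two vertices $s,t$, and it must output a shortest path or report that there is no path. It sees no coordinates. A *query* $(v,k)$, for any vertex $v$, returns $\deg(v)$ and the $k$th entry of the adjacency list of $v$, if that entry exists.

Our upper bounds count running time and hold for every order of the lists. As usual for sublinear searches, vertices are marked in lazily initialized arrays. Our query lower bounds allow unlimited computation, and they hold even if the lists are ordered independently and uniformly at random.

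## 3 Bidirectional Breadth-First Search

Our main result determines the complexity of the problem.

**Theorem 3.1.** *Let $G$ be a hyperbolic random graph.*

1. *There is a deterministic algorithm such that, with probability $1-O(n^{-2})$, it answers every pair of vertices of $G$ correctly in time $O(\sqrt n)$.*
2. *There is a constant $c>0$ such that the following holds for every algorithm, deterministic or randomized. With probability $\Omega(\min\{1,n^{3/2-2\alpha}\})$, some pair is not answered correctly within $c\sqrt n$ queries.*

Since $n^{3/2-2\alpha}>n^{-1/2}$, no algorithm achieves time $o(\sqrt n)$ with high probability.

Our second result concerns the algorithm analyzed in [4]. Let the *level* $L_i(s)$ and the *ball* $B_i(s)$ consist of the vertices at distance exactly $i$ and at most $i$ from $s$, respectively. The bidirectional BFS maintains balls $B_i(s)$ and $B_j(t)$, starting with $i=j=0$. It stops when they intersect or when one of the last levels $L_i(s),L_j(t)$ is empty. Otherwise it *expands* one last level, which increases $i$ or $j$ by one and costs the volume of that level. The *greedy* strategy expands the level of smaller volume.

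Let $T$ be the maximum total cost of the greedy search over all pairs. Its running time is $O(1+T)$.

**Theorem 3.2.** *For a hyperbolic random graph, $\mathbb E[T]=\Theta(n^{1/(2\alpha)})$. Moreover, there are constants $c_1,c_2>0$ such that, uniformly for $1\le\lambda\le\log n$,*
$$\Pr[T>c_1\lambda\delta_{\max}]=\Omega(e^{-\lambda})\qquad\text{and}\qquad\Pr[T>c_2\lambda\delta_{\max}]=O(e^{-\lambda}).$$

Taking $\lambda=\log n$ shows that $T=O(\delta_{\max}\log n)$ with high probability. Taking $\lambda=\frac12\log n$ shows that the factor $\log n$ cannot be reduced.

### 3.1 The Search Space of a Single BFS

Throughout this subsection the graph is typical and $s$ is an arbitrary vertex. We write $B_i=B_i(s)$, and $M_i$ for the largest weight in $B_i$. We first show that a ball without heavy vertices is narrow, and that the preceding ball is much lighter still.

**Lemma 3.3.** *Let $M_i\le x\le n^{1/2+2\varepsilon}$. Then $\|sv\|\le8Kx^{2\alpha}\log n$ for all $v\in B_i$. If $i\ge1$, then also $M_{i-1}\le4Kx^\gamma\log n$.*

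*Proof.* We may assume $i\ge1$. Call a vertex *heavy* if its weight is at least $2x$, and let $\ell=4Kx^{2\alpha}\log n$. As $x^{2\alpha}\le n^{\alpha+4\varepsilon}$, we have $\ell\le\nu$. By (T1), every point has a heavy vertex within span $\ell$.

A heavy vertex $z$ is not in $B_i$, so it has no neighbor in $B_{i-1}$. Lemma 2.1 gives
$$\|uz\|>w_ux\qquad\text{for all }u\in B_{i-1}\text{ and all heavy }z.\tag{5}$$
Choosing $z$ within span $\ell$ of $u$ yields $w_u\le\ell/x$, which is the second claim.

Now take a shortest path from $s$ to $v\in B_i$. Represent each edge $uu'$, where $u$ comes first, by the shorter arc between the angles of its endpoints. We have $u\in B_{i-1}$ and $\|uu'\|\le w_ux$, so by (5) this arc contains the angle of no heavy vertex. The union of the arcs is connected, so it contains an arc from $s$ to $v$.

Let $p$ be a point whose angle is the midpoint of that arc. No heavy vertex is within span $\|ps\|=\|pv\|$ of $p$. Thus $\|ps\|<\ell$ and $\|sv\|\le2\ell$. ∎

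In particular, by (T1), a ball whose largest weight is $\tilde O(1)$ has size and total weight $\tilde O(1)$. This gives a short proof of the known polylogarithmic diameter bound [10] for typical graphs.

**Lemma 3.4.** *There is $H=\tilde O(1)$, with $H\ge\log n$, such that every BFS has at most $H$ nonempty levels.*

*Proof.* Let $x_0=(8K\log n)^{1/(1-\gamma)}$. By the preceding observation, only $\tilde O(1)$ nonempty levels have $M_i\le x_0$. If $i\ge1$ and $x_0<M_i<\sqrt\nu$, Lemma 3.3 gives $M_{i-1}\le M_i/2$. So within $\tilde O(1)$ levels every BFS exhausts its component or reaches the core. As the core is a clique, all components have diameter $\tilde O(1)$. ∎

Next we show that a ball has little weight outside one cone. The idea is to charge a vertex to a heavier vertex that precedes it on a shortest path.

**Lemma 3.5.** *There is $\Gamma=\tilde O(1)$ such that, whenever $i\ge1$ and $M_{i-1}\le y\le\sqrt\nu$,*
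$$w\big(B_i\setminus\mathcal C(s,2y)\big)\le\Gamma y^{1-\gamma}\big(y+w(B_{i-1})\big).$$

*Proof.* Let $v\in B_i\setminus\mathcal C(s,2y)$. Then $v\ne s$, so $v$ has a neighbor in $B_{i-1}$. Lemma 2.1, together with Lemma 3.3 for $B_{i-1}$, gives
$$2yw_v<\|sv\|\le8Ky^{1+\gamma}\log n+yw_v.$$
Hence $w_v\le\bar y:=8Ky\log n$. Fix a shortest path from $s$ to $v$. It has at most $H$ edges.

If no vertex of the path is heavier than $v$, every edge has span at most $w_v^2$. Then $v\in\mathcal C(s,H\bar y)$. By Lemma 2.3, all such vertices $v$ together have weight $O(H\bar y^{2-\gamma})=\tilde O(y^{2-\gamma})$.

Otherwise, charge $v$ to the last vertex $u$ of the path with $w_u>w_v$. Then $u\in B_{i-1}$. Every edge from $u$ onwards has span at most $w_uw_v$, so $v\in\mathcal C(u,Hw_u)$. By Lemma 2.3, the total weight charged to $u$ is $O(Hw_u^{2-\gamma})=O(Hy^{1-\gamma}w_u)$. Summing over $u\in B_{i-1}$ completes the proof. ∎

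**Lemma 3.6.** *If $M_i\le\sqrt\nu$, then $w(B_i)=\tilde O(M_i)$ and $\operatorname{vol}(B_i)=\tilde O(M_i)$.*

*Proof.* Let $y(x)=4Kx^\gamma\log n$. Since $\gamma<1$ and $\gamma(2-\gamma)=1-(1-\gamma)^2<1$, there is $x_1=\tilde O(1)$ such that
$$y(x)\le x\quad\text{and}\quad\Gamma y(x)^{2-\gamma}\le x/4\qquad\text{for all }x\ge x_1.$$
By Lemma 2.3, the vertices of weight at most $x$ in $\mathcal C(s,2y(x))$ have total weight at most $K'x\log n$, for a constant $K'\geq1$. Choose $\Lambda=\tilde O(1)$ such that $\Lambda\ge2K'\log n$ and every ball with $M_i\le x_1$ has total weight at most $\Lambda$.

We prove $w(B_i)\le\Lambda M_i$ by induction on $i$. This is clear if $i=0$ or $M_i\le x_1$. Otherwise let $x=M_i$ and $y=y(x)$. Lemma 3.3 gives $M_{i-1}\le y$, so $w(B_{i-1})\le\Lambda y$ by induction. By Lemma 3.5,
$$w(B_i)\le K'x\log n+\Gamma y^{2-\gamma}(1+\Lambda)\le\Lambda x/2+\Lambda x/2.$$
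The bound on the volume follows from (T2). ∎

### 3.2 Bidirectional Search with Greedy Alternation

The cost for all pairs is controlled by a single random variable,
$$Z=\max_p\ w\big(\mathcal C(p,2\nu/w_{\max})\big).$$
The heaviest vertex lies in each of these cones, so $Z\ge w_{\max}$.

**Lemma 3.7.** *In a typical graph, $T=O(Z)$.*

*Proof.* Before each step the two balls are disjoint. If both contain a core vertex, then $d(s,t)\le i+j+1$ and the step is the last one. So before every other step, one ball avoids the core. By Lemma 3.6 and the greedy choice, such a step costs $\tilde O(\sqrt n)$. There are at most $2H$ steps. By (4), all steps but the last together cost $\tilde O(\sqrt n)=o(w_{\max})$.

Before the last step, one of the balls, say $B_i=B_i(s)$, does not contain the heaviest vertex $h$. The step costs at most $\operatorname{vol}(B_i)$. If $i=0$, this is at most $\delta_{\max}=O(Z)$.

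If $i\ge1$, no vertex of $B_{i-1}$ is adjacent to $h$, so $M_{i-1}<y:=\nu/w_{\max}$. By (4), we have $y\le\sqrt\nu$ and $y=\tilde O(W^\gamma)$. Lemmas 3.5 and 3.6 and (T2) show that the part of $B_i$ outside $\mathcal C(s,2y)$ has volume
$$\tilde O(y^{2-\gamma})=\tilde O\big(W^{1-(1-\gamma)^2}\big)=o(w_{\max}).$$
By (T2) and Lemma 2.3, the vertices inside the cone have volume at most $KZ+\tilde O(y)=O(Z)$. ∎

The following estimate is proved in Section 5.

**Lemma 3.8.** *There is a constant $c_3$ such that $\Pr[Z>c_3\lambda w_{\max}]=O(e^{-\lambda})$, uniformly for $1\le\lambda\le\log^2n$.*

*Proof of the upper bounds in Theorem 3.2.* The tail bound follows from Lemmas 2.2, 3.7 and 3.8, together with (4).

For the expectation, let $\mathcal E$ be the event that the graph is typical and $Z\le c_3w_{\max}\log^2n$. Its complement has probability $O(n^{-2})$. Since $T\le n^2$ always holds, the complement contributes $O(1)$ to $\mathbb E[T]$.

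By Lemmas 3.7 and 3.8, the variable $X=\mathbf 1_{\mathcal E}T/w_{\max}$ has an exponential tail, so each of its moments is $O(1)$. By (2), $\Pr[w_{\max}>\lambda W]\le\lambda^{-2\alpha}$. Thus $\mathbb E[w_{\max}^k]^{1/k}=O(W)$ for any fixed real $k\in(1,2\alpha)$. Hölder's inequality gives $\mathbb E[Xw_{\max}]=O(W)$. ∎

### 3.3 Bidirectional Search with an Early Stop

We now avoid the expensive last step. Let $\theta=n^{1/2-\varepsilon}$. The algorithm has two phases.

**First phase.** Run the bidirectional BFS in any order, but expand a level only if all its vertices have degree below $\theta$. If the balls intersect or a last level is empty, answer as usual. If neither last level may be expanded, start the second phase.

**Second phase.** Let $X=L_i(s)$ and $Y=L_j(t)$ be the last levels. Let $u\in X$ and $v\in Y$ have maximum degree in their levels. Exchanging the sides if necessary, assume $\deg(u)\le\deg(v)$. Connect the two search trees by the first of the following rules that applies.

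- **(A)** If $\deg(u)\ge2K\sqrt\nu$, use the edge $uv$, without looking for it in a list.
- **(B)** Read the lists of the $K$ vertices of largest degree in $X$, including $u$ (or of all of $X$, if $|X|<K$). If one of them has a neighbor in $Y$, use that edge.
- **(C)** Let $z$ be a neighbor of $u$ of maximum degree, and use the path $u,z,v$.

When the second phase starts, the balls are disjoint. So $d(s,t)\ge i+j+1$, with equality if and only if an edge joins $X$ and $Y$. The main point is that rule (B) decides whether such an edge exists.

**Lemma 3.9.** *In a typical graph, suppose that $\deg(u)<2K\sqrt\nu$ and that an edge joins $X$ and $Y$. Then rule (B) finds such an edge.*

*Proof.* Let $u'v'$ be an edge with $u'\in X$ and $v'\in Y$. We may assume that $u$ has no neighbor in $Y$. We show that the list of $u'$ is read.

First we bound the weights. As $\deg(u),\deg(v)\ge\theta$, (T2) gives $w_u,w_v=\Omega(\theta)$. The vertex $u$ has maximum degree in all of $B_i(s)$, so all weights in this ball are $O(w_u)=O(\sqrt n)$. The vertices of $Y$ are not adjacent to $u$, so their weights are below $\nu/w_u=O(n^{1/2+\varepsilon})$. The other vertices of $B_j(t)$ have weight $O(\theta)$.

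By Lemma 3.3, any two vertices in the same ball thus have span $O(n^{\alpha+2\varepsilon})=O(n^{1-8\varepsilon})$. On the other hand, $\|uv\|>w_uw_v/2=\Omega(n^{1-2\varepsilon})$ by Lemma 2.1. Hence $\|uv'\|=(1+o(\eta))\|u'v'\|$. Applying Lemma 2.1 to the non-edge $uv'$ and the edge $u'v'$, we obtain
$$w_uw_{v'}\le\big(1+O(n^{-1+2\varepsilon})\big)\|uv'\|\le(1+o(\eta))\|u'v'\|\le(1+o(\eta))\,w_{u'}w_{v'}.$$
Therefore $w_{u'}\ge(1-\eta)w_u$.

Let $X'=\{z\in X:\deg(z)\ge\deg(u')\}$. By (T2), all weights in $X'$ are $\Omega(\theta)$ and $O(\sqrt n)$, so (T3) applies to them. For $z\in X'$, the inequalities $\deg(u')\le\deg(z)\le\deg(u)$ give
$$1-3\eta\le\frac{(1-\eta)^2}{1+\eta}\le\frac{w_z}{w_u}\le\frac{1+\eta}{1-\eta}\le1+3\eta.$$
Lemma 3.3 also gives $\|sz\|=O(w_u^{2\alpha}\log n)$, which is at most $w_u^{2\alpha}\log^2n$. Now (T4) implies $|X'|\le K$. So $u'$ is among the $K$ vertices of largest degree, however ties are broken. ∎

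*Proof of Theorem 3.1(1).* We show that the algorithm is fast and correct for all pairs in every typical graph.

On each side, the levels expanded in the first phase form a ball whose weights are $O(\theta)$, by (T2). By Lemma 3.6, this phase takes time $\tilde O(\theta)=o(\sqrt n)$. The same bound holds for $|X|$ and $|Y|$, and thus for selecting their vertices of largest degree. Rules (B) and (C) read at most $K$ lists, each shorter than $2K\sqrt\nu$. The total time is $O(\sqrt n)$.

Answers given in the first phase are correct on every graph. If rule (A) applies, then $w_u,w_v\ge2\sqrt\nu-\log n\ge\sqrt\nu$ by (T2), so $uv$ is an edge. Rules (A) and (B) therefore return paths of length $i+j+1$, which are shortest.

If rule (C) applies, Lemma 3.9 shows that no edge joins $X$ and $Y$. Hence $d(s,t)\ge i+j+2$ and $z\ne v$. By (4), the heaviest vertex differs from $u$ and is adjacent to it, since $w_u$ is $\Omega(\theta)$ and $O(\sqrt n)$. The choice of $z$ and (T2) then give $w_z=\Omega(n^{1/2+2\varepsilon})$. So $w_zw_v\ge\nu$, and $zv$ is an edge. The output is a walk of length $i+j+2$, and thus a shortest path. ∎

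## 4 Lower Bounds

### 4.1 Algorithms That Are Always Correct

The next two lemmas complete the proof of Theorem 3.2. The first shows that the greedy search is slow relative to $\delta_{\max}$ when many vertices have almost maximum degree.

**Lemma 4.1.** *There is $c_1>0$ with $\Pr[T>c_1\lambda\delta_{\max}]=\Omega(e^{-\lambda})$ for $1\le\lambda\le\log n$.*

*Proof.* By monotonicity, we may assume that $\lambda$ exceeds a large constant. Let $x=(2n/\lambda)^{1/(2\alpha)}$ and $y=\nu/(8x)$. By (2), the event $w_{\max}\le x$ has probability at least $(1-\lambda/(2n))^n\ge e^{-\lambda}$. Condition on this event. The positions remain independent, and the graph is typical with probability $1-O(1/n)$.

Fix points $p,p'$ with $\|pp'\|=\nu$. By (2), (3) and Chebyshev's inequality, the following holds with probability at least $1/2$. Within span $\nu/64$ of each of $p$ and $p'$, there are a vertex of weight in $[y,2y]$ and $\Omega(\lambda)$ vertices of weight in $[x/2,x]$. Call the two former vertices $s$ and $t$.

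Since $y\cdot(x/2)/2=\nu/32$, each of $s,t$ is adjacent to the $\Omega(\lambda)$ heavy vertices on its side. In a typical graph, $L_1(s)$ and $L_1(t)$ thus have volume $\Omega(\lambda x)=\Omega(\lambda\delta_{\max})$. All edges at $s$ and $t$ have span at most $2yx=\nu/4$, while $\|st\|>\nu/2$. So $B_1(s)$ and $B_1(t)$ are disjoint, and the search must expand $L_1(s)$ or $L_1(t)$. ∎

**Lemma 4.2.** *Consider an algorithm, possibly randomized, that never errs on any graph with $n$ vertices. On a hyperbolic random graph, with probability $\Omega(1)$, it makes $\Omega(n^{1/(2\alpha)})$ queries for some pair. In particular, $\mathbb E[T]=\Omega(n^{1/(2\alpha)})$.*

*Proof.* With probability $\Omega(1)$, the graph is typical and has two vertices $s,t$ with weights in $[W,2W]$. They are adjacent and have degrees $\Theta(W)$. Let $q=\min\{\deg(s),\deg(t)\}/4$. Since the lists are in random order, with probability at least $1/2$ the first $q$ queries miss both entries of the edge $st$.

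Suppose the algorithm stops by then. It must output the edge $st$. As $W=o(n)$, some vertex $a$ was not queried and is adjacent to neither $s$ nor $t$. Replace the edge $st$ by $sa$ and $at$, writing $a$ into the two unread entries. All queries receive the same answers as before, but the output is now wrong, a contradiction. ∎

### 4.2 Algorithms That Are Correct with High Probability

To prove Theorem 3.1(2), the altered graph must itself be a plausible hyperbolic random graph. We place two vertices $s,t$ of weight $\Theta(\sqrt n)$ at the threshold of adjacency, and switch their edge off by moving $s$ slightly. Two light vertices $a,b$ take over the freed list entries, so that the degrees of $s$ and $t$ reveal nothing.

By averaging over its random choices, we may assume that the algorithm is deterministic. Let $x_*=\sqrt\nu/4$ and $\zeta=\xi/\sqrt n$, where $\xi>0$ is a small constant. We construct two random instances $G^+$ and $G^-$ as follows.

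- Choose four distinct labels $s,t,a,b$ uniformly at random. The other vertices are *ordinary*. They have independent positions drawn from $\mu$, the same in both instances.
- Draw $s^-$ from $\mu$, conditioned on weight in $[x_*,2x_*]$. Let $s^+$ have the same angle and weight $(1+2\zeta)w_{s^-}$.
- Draw the weight of $t$ in the same way as that of $s^-$. Draw its angle uniformly subject to $1<\|s^-t\|/(w_{s^-}w_t)\le1+\zeta$. As $w_{s^-}w_t\in[\nu/16,\nu/4]$, a fraction $\Theta(\zeta)$ of all angles is permitted.
- Draw $a^+,b^+,a^-,b^-$ independently from $\mu$, conditioned on weight at most $2$. For $a^-$ and $b^-$, condition also on $\|a^-s^-\|\le x_*/2$ and $\|b^-t\|\le x_*/2$.

In $G^\pm$, the vertices $s,a,b$ are at $s^\pm,a^\pm,b^\pm$. By Lemma 2.1, $st$ is an edge of $G^+$ but not of $G^-$. In $G^-$, the pairs $sa$ and $tb$ are edges, while $sb$ and $ta$ are not.

To order the lists, give every ordered pair $(v,z)$ of labels an independent uniform key in $[0,1]$, and sort the neighbors $z$ of $v$ by key. For $G^-$, first exchange the keys of $(s,t)$ and $(s,a)$, and those of $(t,s)$ and $(t,b)$. Given the positions, the lists of each instance are then in independent uniform order.

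**Lemma 4.3.** *For sufficiently small constants $\xi,c>0$, with probability at least $1/2$, the first $c\sqrt n$ queries on input $(s,t)$ receive the same answers in $G^+$ and $G^-$.*

*Proof.* Let $G^0$ be $G^+$ with all edges at $a$ and $b$ deleted. Run the algorithm on $G^0$ for at most $q=c\sqrt n$ queries. This run does not depend on the points $a^\pm,b^\pm$. We exclude four events.

*(i) An ordinary vertex is adjacent to exactly one of $s^+$ and $s^-$.* Write $w=w_{s^-}$, and let such a vertex have weight $x$ and span $\ell$ from $s$. Lemma 2.1 gives $x<\nu/w=O(\sqrt n)$, and then
$$wx/(1+O(1/n))<\ell\le(1+2\zeta)wx.$$
Given $\ell$, this confines $x$ to an interval around $\ell/w$ of relative length $O(\zeta)$. That has probability $O(\zeta\min\{1,(\ell/w)^{-2\alpha}\})$. Averaging over $\ell$ with (3), and using $2\alpha>1$, gives $O(\zeta w/\nu)$. A union bound over the vertices gives $O(\zeta w)=O(\xi)$, where the hidden constant does not depend on $\xi$.

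*(ii) The run reads an entry of the edge $st$.* With probability $1-o(1)$, both $s$ and $t$ have degree $\Omega(\sqrt n)$ in $G^0$, as each is adjacent to all ordinary vertices within span $x_*/2$. Their lists are in random order, so this event has probability $O(c)+o(1)$.

*(iii) The run queries $a$ or $b$.* These labels never occur in an answer. Until one of them is queried, they are uniformly distributed among the labels not seen so far. This event has probability at most $2q/(n-2q-2)=o(1)$.

*(iv) One of $a^\pm,b^\pm$ is adjacent to a queried ordinary vertex, or one of $a^+,b^+$ is adjacent to $s^+$ or $t$.* The second alternative has probability $O(n^{-1/2})$. For the first, let $p$ be one of the four points and let $k=c^{-1/2}$.

By Lemma 2.1, (2) and (3), the expected number of ordinary neighbors of $p$ with weight above $k$ is $O(k^{-\gamma})$. Next, condition on the run and on the positions of $s$, $t$ and the ordinary vertices. The angle of $p$ is uniform on a fraction $\Omega(n^{-1/2})$ of the circle. So $p$ is adjacent to any given vertex of weight at most $k$ with probability $O(k/\sqrt n)$. At most $q$ vertices are queried. In total, event (iv) has probability $O(c^{\gamma/2}+c^{1/2})+o(1)$.

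For small $\xi$ and $c$, none of the four events occurs with probability at least $1/2$. In that case every queried ordinary vertex has the same list in $G^0$, $G^+$ and $G^-$. The lists of $s$ and $t$ have the same lengths in all three instances, and they differ only in the two unread entries. ∎

Let $P$ be the distribution of a hyperbolic random graph with randomly ordered lists, including its positions. Let $P^\pm$ be the distribution of $G^\pm$. It remains to compare them. From now on $\xi$ is fixed.

**Lemma 4.4.** *Each $P^\pm$ has a density $\Psi^\pm$ with respect to $P$. There is $\Psi_0=O(1+n^{2\alpha-3/2})$ such that $P^\pm[\Psi^\pm\le\Psi_0]\ge7/8$.*

*Proof.* Call an ordered pair of points $p,p'$ *critical* if both weights lie in $[x_*,3x_*]$ and
$$\big|\,\|pp'\|/(w_pw_{p'})-1\big|\le2\zeta.$$
Let $N$ be the number of critical pairs of vertices. Let $J$ be the largest number of vertices within span $x_*/2$ of a single point.

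The pair $(s^\pm,t)$ is critical. With respect to $\mu$, the point $s^\pm$ has density $O(n^\alpha)$. Given this point, $t$ has density $O(n^\alpha/\zeta)=O(n^{\alpha+1/2})$. Given both, $(a^+,b^+)$ has density $O(1)$ and $(a^-,b^-)$ has density $O(n)$ with respect to $\mu\times\mu$. The latter density vanishes unless the two points are within span $x_*/2$ of $s$ and $t$, respectively. Averaging over the $\Theta(n^4)$ choices of labels gives
$$\Psi^+=O\big(n^{-4}\cdot Nn^2\cdot n^{2\alpha+1/2}\big),\qquad\Psi^-=O\big(n^{-4}\cdot NJ^2\cdot n^{2\alpha+3/2}\big).$$
Under $P^\pm$, the positions differ from an independent sample in only four vertices. By (T1), $J=O(\sqrt n)$ with probability $1-o(1)$. In that case $\Psi^\pm=O(Nn^{2\alpha-3/2})$.

An ordinary vertex has weight in $[x_*,3x_*]$ with probability $O(n^{-\alpha})$. It forms a critical pair with a given point with probability $O(n^{-\alpha}\zeta)$, by (3) and since $(3x_*)^2=9\nu/16$. The expectation of $N$ under $P^\pm$ is therefore
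$$O\big(1+n^{1-\alpha}\zeta+n^{2-2\alpha}\zeta\big)=O\big(1+n^{3/2-2\alpha}\big).$$
Markov's inequality completes the proof. ∎

*Proof of Theorem 3.1(2).* Let $F$ be the event that some pair is not answered correctly within $c\sqrt n$ queries. In $G^+$ the only correct answer for $(s,t)$ is the edge $st$, and in $G^-$ this answer is wrong. By Lemma 4.3, $P^+[F]+P^-[F]\ge1/2$. Choose a sign with $P^\pm[F]\ge1/4$. By Lemma 4.4,
$$P[F]\ge\frac{P^\pm[F\text{ and }\Psi^\pm\le\Psi_0]}{\Psi_0}\ge\frac1{8\Psi_0}=\Omega\big(\min\{1,n^{3/2-2\alpha}\}\big).\qquad∎$$

## 5 Concentration Bounds

We use the Chernoff bounds [9, Theorem 1.1]. A binomial variable $X$ satisfies
$$\Pr[X>k]\le2^{-k}\quad\text{for }k\ge6\,\mathbb E[X],\tag{6}$$
$$\Pr\big[|X-\mathbb E[X]|>\delta\,\mathbb E[X]\big]\le2e^{-\delta^2\mathbb E[X]/3}\quad\text{for }0<\delta<1.\tag{7}$$
In particular, $X\le6\,\mathbb E[X]+6\log n$ holds with probability at least $1-n^{-4}$.

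### 5.1 Typical Graphs

*Proof of Lemma 2.2.* Each property becomes weaker as $K$ grows, so we can treat them separately. Fix $O(n)$ grid points such that every point $p$ is within span $1/4$ of a grid point $p'$.

*(T1).* It suffices to consider $\ell,x\in[1,\nu]$. Round them down to powers of two, $\ell'$ and $x'$. Then
$$Q(p',\ell'/2,2x')\subseteq Q(p,\ell,x)\subseteq Q(p',4\ell',x').$$
By (2) and (3), the outer box contains $O(m)$ vertices in expectation. If $m\ge1$, then $2x'\le\nu/2$, and the inner box contains $\Omega(m)$ vertices in expectation. There are $O(n\log^2n)$ rounded boxes. The upper bound follows from (6) and a union bound. The lower bound follows likewise, since a box with expectation at least $4\log n$ is empty with probability at most $n^{-4}$.

*(T2).* Given the position of $v$, its degree is binomial. By Lemma 2.1 and (3), another vertex of weight $x$ is adjacent to $v$ with probability between $w_v/(\pi\nu)$ and $w_vx/\nu$. The mean weight $\bar w$ of a vertex is $\Theta(1)$, so the expected degree is $\Theta(w_v)$. The first inequality follows from (6). The second follows from (7) with $\delta=1/2$ if the expected degree is at least $48\log n$, and it is trivial otherwise. Each vertex fails with probability $O(n^{-4})$.

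*(T3).* Let $n^{1/4}\le w_v\le n^{3/4}$. By Lemma 2.1 and (3), a vertex of weight $x\le n^{1/8}$ is adjacent to $v$ with probability
$$\frac{2w_vx}{\pi\nu}\big(1+O(n^{-1/4})\big).$$
For larger $x$ this probability is at most $w_vx/\nu$, and such weights contribute $O(n^{-\gamma/8})$ to $\bar w$. With $\kappa=2(n-1)\bar w/(\pi\nu)$, the expected degree is therefore
$$\kappa w_v\big(1+O(n^{-\gamma/8})\big)=\kappa w_v(1+o(\eta)).$$
By (7) with $\delta=\eta/2$, the vertex violates (T3) with probability $\exp(-\Omega(n^{1/4-2\varepsilon}))$.

*(T4).* Round $x$ down to a power $x'$ of $1+\eta$. The region in (T4) is contained in
$$\{q:\|p'q\|\le3(x')^{2\alpha}\log^2n,\ |w_q/x'-1|\le5\eta\}.$$
There are $O(n^2)$ such regions, each containing $O(\eta\log^2n)$ vertices in expectation. A binomial variable $X$ satisfies $\Pr[X\ge K]\le\mathbb E[X]^K$. For $K\ge5/\varepsilon$ this is at most $n^{-4}$, and a union bound finishes the proof. ∎

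### 5.2 The Weight of a Cone

*Proof of Lemma 3.8.* Let $x=(n/(2\lambda))^{1/(2\alpha)}$. By (2), $\Pr[w_{\max}<x]\le e^{-\lambda}$. Condition on the label and position of the heaviest vertex, and assume $w_{\max}\ge x$. The other vertices are then independent samples from $\mu$ conditioned on weight below $w_{\max}$. This conditioning at most doubles probabilities.

For $j\ge0$, let *band* $j$ consist of the other vertices with weight in $(2^{-j-1}w_{\max},2^{-j}w_{\max}]$. Its vertices in $\mathcal C(p,2\nu/w_{\max})$ are within span $2^{1-j}\nu$ of $p$. So they are all within span $2^{2-j}\nu$ of one of $O(2^j)$ fixed, equally spaced points. For each of these points, the expected number of vertices of band $j$ within that span is at most
$$2n\cdot2^{2-j}\cdot(2^{-j-1}w_{\max})^{-2\alpha}\le64\lambda2^{\gamma j}.$$
By (6), the probability that any of these counts exceeds $384\lambda2^{\gamma j}$, in any band, is at most
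$$\sum_{j\ge0}O(2^j)\,e^{-\lambda2^{\gamma j}}=O(e^{-\lambda}).$$
Here we used $\lambda2^{\gamma j}\ge\lambda+2^{\gamma j}-1$. If no count is too large, then $\gamma<1$ gives
$$Z\le w_{\max}+\sum_{j\ge0}384\lambda2^{\gamma j}\cdot2^{-j}w_{\max}=O(\lambda w_{\max}).\qquad∎$$

## 6 Conclusion

The bound of [4] has a V-shaped exponent with its minimum at $\alpha=3/4$. Theorem 3.2 shows that the true exponent of the bidirectional BFS is $1/(2\alpha)$ on the whole range. This is an asymptotic statement. Our lower-order terms are smaller than the main term by powers of $n$ whose exponents vanish as $\alpha\to1$, so it does not conflict with the measurements in [4].

The remaining dependence on $\alpha$ comes entirely from the last step of the search. An algorithm that must be correct on every graph cannot avoid a cost of this order. An algorithm that may rely on the model can infer edges between heavy vertices from their degrees. What it still has to resolve are pairs of degree about $\sqrt n$ at the threshold of adjacency, and these make $\Theta(\sqrt n)$ the exact complexity for every $\alpha$.

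Our lower bounds concern the worst pair and unsorted adjacency lists. They do not apply to random pairs, to preprocessed graphs, or to models with adjacency tests. For $\alpha\le3/4$, Theorem 3.1(2) also rules out time $o(\sqrt n)$ with success probability merely $1-o(1)$. For $\alpha>3/4$, we leave open whether this weaker guarantee permits a faster algorithm.
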